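\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textit{(\roman*)}}

\newcommand{\KK}{\mathrm{KK}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cC}{\mathcal{C}}
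\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Oi}{\mathcal{O}_\infty}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\sae}{\approx_{\mathrm{s}}}
\newcommand{\wc}{\preccurlyeq_{\cC}}
\newcommand{\eps}{\varepsilon}

\title[Uniqueness without absorption for KK$^{\cC}$]{Uniqueness without absorption in unitary tensor category equivariant KK-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, in the stable uniqueness theorem for $\KK^{\cC}$, absorption can be replaced by a much weaker condition in the strict topology. For $\Oi$-stable actions we remove both the stabilising summand and all largeness assumptions, and determine exactly when an arbitrary $\cC$-Cuntz pair is strongly asymptotically unitarily equivalent. Converses and a counterexample show to what extent the hypotheses are needed.
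\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Kasparov's $\KK$-theory (\cite{Ka}) is defined through homotopies, whereas the classification of C$^*$-algebras requires unitary equivalences. Results that convert the former into the latter are known as uniqueness theorems, and they have been central since the work of Kirchberg and Phillips (\cite{Kir,Ph}). The most widely used one is the stable uniqueness theorem of Lin and Dadarlat--Eilers (\cite{Lin,DE01}). It produces an asymptotic unitary equivalence between the two halves of a $\KK$-trivial Cuntz pair, at the cost of adding an absorbing representation to each. Gabe and Szab\'o extended it to group actions (\cite{GS25}) on the way to their dynamical Kirchberg--Phillips theorem (\cite{GS24}).

For a unitary tensor category $\cC$, the groups $\KK^{\cC}$ were defined by Arano, Kitamura and Kubota (\cite{AKK}), and the stable uniqueness theorem is due to Gir\'on Pacheco, Kitamura and Neagu (\cite{GKN}). We work in their setting. Thus $\cC$ has countably many simple objects up to isomorphism, $(A,\alpha,\fu)$ is a separable $\cC$-C$^*$-algebra, and $(B,\beta,\fv)$ is the stabilisation of a $\sigma$-unital one. For $\cC$-cocycle representations $\phi,\psi$ from $A$ to $B$, write $\phi\sae\psi$ if they are strongly asymptotically unitarily equivalent. This means that some norm-continuous path $u\colon[0,\infty)\to\cU(1+B)$ with $u_0=1$ satisfies
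\[\|u_t\rhd\phi_X(\xi)\lhd u_t^*-\psi_X(\xi)\|\longrightarrow0,\qquad X\in\cC,\ \xi\in\alpha(X).\]
By \cite[Theorem 6.2]{GKN}, a $\cC$-Cuntz pair has class $[\phi,\psi]=0$ exactly when $\phi\oplus\theta\sae\psi\oplus\theta$ for some $\theta$. For separable $B$, one may use any absorbing $\theta$.

For ordinary and group equivariant $\KK$-theory, Szab\'o has since shown that $\theta$ can be dropped when $\phi$ and $\psi$ are themselves absorbing, possibly relative to a suitable class of representations (\cite{Sz}). This followed $\cZ$-stable results in \cite{CGSTW,FS}. Absorption remains a hypothesis in all these theorems, and it is a restrictive one: it forces $\phi(A)\cap B=0$. The opposite extreme $\phi(A)\subset B$ is the subject of Kirchberg--Phillips type theorems for nuclear maps (\cite{Ph,Ga,GS24}). Neither kind of result applies to a map as simple as the defining representation of the Toeplitz algebra, tensored with $1_{\Oi}$.

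The purpose of this paper is to do without absorption. We call $\theta$ \emph{dominant} if for every $\cC$-cocycle representation $\rho$ there is a bounded norm-continuous path $x_t\in\cM(B)$ with
\[c(x_t^*x_t-1)b\longrightarrow0\quad\text{and}\quad\bigl(\theta_X(\xi)\lhd x_t-x_t\rhd\rho_X(\xi)\bigr)\lhd b\longrightarrow0\]
for all $b,c\in B$, $X\in\cC$ and $\xi\in\alpha(X)$. No convergence in the norm of $\cM(B)$ is asked for, and nothing is required modulo $B$. Absorbing representations are dominant, and so is $\theta\oplus\theta$ whenever the unitary orbit of $\theta$ is point-strictly dense. A dominant representation can even take its values in $B$.

\begin{introthm}[Theorem \ref{thm:A}]\label{intro:A}
Let $(\phi,\psi)$ be a $\cC$-Cuntz pair and let $\theta$ be any dominant $\cC$-cocycle representation. Then $[\phi,\psi]=0$ in $\KK^{\cC}$ if and only if $\phi\oplus\theta\sae\psi\oplus\theta$.
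\end{introthm}

As soon as there is a dominant $\cC$-cocycle morphism with trivial class, dominance is also necessary, up to a zero summand, for $\theta$ to work for all pairs (Proposition \ref{prop:optimal}). We next ask when $\theta$ can be omitted.

\begin{introthm}[Theorems \ref{thm:B} and \ref{thm:example}]\label{intro:B}
Let $(\phi,\psi)$ be a $\cC$-Cuntz pair of dominant representations with $[\phi,\psi]=0$. Then $\phi\oplus\phi\sae\psi\oplus\psi$. If $\phi$ is absorbing or $\beta$ is $\cZ$-stable, then $\phi\sae\psi$. In general $\phi\sae\psi$ can fail, already for trivial $\cC$, $A=\bC$ and $B$ stably commutative.
\end{introthm}

The absorbing case is the tensor categorical form of Szab\'o's theorem. Our proof of it takes a few lines and does not pass through $\K_1$-injectivity. In our main result, nothing at all is assumed about the two representations.

\begin{introthm}[Theorem \ref{thm:C}]\label{intro:C}
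Suppose that $\beta$ is $\Oi$-stable. For every $\cC$-Cuntz pair $(\phi,\psi)$, the following are equivalent:
\begin{enumerate}
\item $\phi\sae\psi$;
\item $(\phi,\psi)$ is homotopic to a degenerate pair through $\cC$-Cuntz pairs whose entries are $\cC$-weakly contained in both $\phi$ and $\psi$.
\end{enumerate}
Conversely, if $B$ is separable, $\beta$ is $\cZ$-stable, and this equivalence holds for all separable $(A,\alpha,\fu)$ and all pairs, then $\beta$ is $\Oi$-stable.
\end{introthm}

There are no nuclearity, exactness, simplicity or amenability assumptions here. For amenable outer actions on Kirchberg algebras, the weak containments follow from injectivity. Amenability is understood as the amplified quasicentral approximation property (QAP) of \cite{QAP}, which is automatic if $\cC$ is amenable.

\begin{introcor}[Corollary \ref{cor:D}]
Let $B$ be a Kirchberg algebra and let $\beta$ be outer with the amplified QAP. Let $(\phi,\psi)$ be a $\cC$-Cuntz pair whose underlying $^*$-homomorphisms $A\to\cM(B)$ are injective and not unital. Then $[\phi,\psi]=0$ if and only if $\phi\sae\psi$.
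\end{introcor}

To our knowledge these results are new even for trivial $\cC$, apart from the two extreme cases recalled above.

The proofs rest on the observation that $u\phi-\psi u$ is built from the compact elements $u-1$ and $\phi-\psi$. Strict approximations therefore suffice to transport it from one Cuntz pair to another (Lemma \ref{lem:transfer}). Precursors of this idea are the truncation arguments of \cite{DE02} and the way infinite repeats are removed in \cite{Ga,GS24}. We combine it with a cancellation theorem for $\cZ$-stable actions (Theorem \ref{thm:cancel}) and with a short proof of stable uniqueness that keeps track of weak containment (Proposition \ref{prop:relative}).

\section{Preliminaries}

Throughout, $\cC$ is a unitary tensor category with $\Irr(\cC)$ countable, $(A,\alpha,\fu)$ is a separable $\cC$-C$^*$-algebra, and $(B,\beta,\fv)$ is obtained from a non-zero $\sigma$-unital $\cC$-C$^*$-algebra by tensoring with $\bK$. We follow the conventions of \cite{GKN} and suppress $\fu$ and $\fv$. The standard solutions $R_X\colon1\to\overline X\otimes X$ and $\overline R_X\colon1\to X\otimes\overline X$ keep their names after $\beta$ is applied, and $d_X$ is the dimension of $X$. For a vector $e$ in a Hilbert module, $T_e$ is the operator $\eta\mapsto e\otimes\eta$. We write $A^+$ for $A$ with a new unit adjoined.

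\subsection{Cocycle representations}
A \emph{$\cC$-correspondence} is a Hilbert $B$-module $E$, always countably generated here, with linear maps $\phi_X\colon\alpha(X)\to\cL(E,E\otimes\beta(X))$ that are natural in $X$, such that $\phi_1$ is a $^*$-homomorphism and
\[\phi_X(\xi)^*\phi_X(\xi')=\phi_1(\langle\xi,\xi'\rangle),\qquad\phi_{X\otimes Y}(\xi\otimes\zeta)=(\phi_X(\xi)\otimes1)\phi_Y(\zeta).\]
For $E=B$ these are the \emph{$\cC$-cocycle representations} (\cite[Proposition 1.11]{GKN}), which we simply call \emph{representations}. We shorten $\phi_X(\xi)$ to $\phi(\xi)$ and $x\rhd T\lhd y$ to $xTy$. A formula with an unquantified $\xi$ is asserted for all $X\in\cC$ and $\xi\in\alpha(X)$.

We identify the compact operators $\cK(B,\beta(X))$ with $\beta(X)$. Since $\beta(X)$ is proper and non-degenerate, $bT$ and $Tb$ are compact for $b\in B$ and $T\in\cL(B,\beta(X))$, and every compact operator has the form $bTc$ with $b,c\in B$. A representation with compact values is a \emph{$\cC$-cocycle morphism}.

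Finite direct sums are written as diagonal matrices, with $B^n$ identified with $B$ by Cuntz isometries. The infinite repeat is $\phi^\infty=\sum_{n\geq0}r_n\phi(\cdot)r_n^*$, where the $r_n\in\cM(B)$ are isometries with $\sum_nr_nr_n^*=1$ strictly.

The conjugate $\overline T=(T^*\otimes1)(1\otimes\overline R_X)$ of $T\in\cL(E,E\otimes\beta(X))$ satisfies
\begin{equation}\label{eq:bar}
\overline{xTy}=y^*\overline Tx^*,\qquad\|T\|\leq d_X^{1/2}\|\overline T\|,\qquad\overline{\phi(\xi)}=\phi(\overline\xi).
\end{equation}
For $E=B$ this is \cite[Lemma 1.7 and Proposition 1.16]{GKN}, and the general case follows from $E\oplus B\cong B$. Hence, for representations $\phi,\psi$ and $x,b\in\cM(B)$,
\begin{equation}\label{eq:dual}
\|b(x^*\psi(\xi)-\phi(\xi)x^*)\|\leq d_X^{1/2}\|(\psi(\overline\xi)x-x\phi(\overline\xi))b^*\|.
\end{equation}
By \cite[Lemma 1.22]{GKN}, for each $\phi$ there is an approximate unit $e_n\in B$ with $[e_n,\phi(\xi)]\to0$.

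We shall often use the following diagonal argument. Suppose that countably many functions $f_n(s,t)\geq0$ tend to $0$ as $s\to\infty$, uniformly for $t$ in bounded sets. Then there is a continuous function $s(t)$ such that $f_n(s(t),t)\to0$ as $t\to\infty$ for every $n$. One can also keep finitely many of the $f_n(s(t),t)$ below a given $\eps>0$ for all $t$. We say that such an $s(t)$ is \emph{fast enough}. As each $\alpha(X)$ is separable, our conditions only need to be tested on countably many $\xi$.

\subsection{Cuntz pairs and weak containment}
A \emph{$\cC$-Cuntz pair} is a pair $(\phi,\psi)$ of representations such that all $\phi(\xi)-\psi(\xi)$ are compact. It is \emph{degenerate} if $\phi=\psi$. A \emph{homotopy} is a $\cC$-Cuntz pair $(\Phi,\Psi)$ over $IB=C([0,1],B)$, and its evaluations are denoted by $(\Phi^s,\Psi^s)$. The homotopy classes $[\phi,\psi]$ form the group $\KK^{\cC}$ (\cite[Theorem 2.12]{GKN}). The equivalence relation $\sae$ was defined in the introduction.

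\begin{theorem}[{\cite[Theorem 6.2]{GKN}}]\label{thm:GKN}
For a $\cC$-Cuntz pair, $[\phi,\psi]=0$ if and only if $\phi\oplus\rho\sae\psi\oplus\rho$ for some representation $\rho$. The same holds if the condition $u_0=1$ is omitted from the definition of $\sae$.
\end{theorem}

We write $\phi\sim_\cC\psi$ if there is a norm-continuous unitary path $u_t\in\cM(B)$ such that $u_t\phi(\xi)u_t^*-\psi(\xi)$ is compact for all $t$ and tends to $0$. A representation $\theta$ is \emph{absorbing} if $\theta\oplus\rho\sim_\cC\theta$ for all $\rho$.

We say that $\rho$ is \emph{$\cC$-weakly contained} in $\theta$, and write $\rho\wc\theta$, if for $b\in B$, $\eps>0$ and finitely many $\xi$ there are $c_1,\dots,c_N\in B$ with
\[\Bigl\|b^*b-\sum_kc_k^*c_k\Bigr\|\leq\eps,\qquad\Bigl\|b^*\rho(\xi)b-\sum_kc_k^*\theta(\xi)c_k\Bigr\|\leq\eps.\]
This relation is transitive. The class of $\rho\wc\theta$ is closed under unitary equivalence and countable direct sums. It is also closed in the \emph{point-strict topology}, which is the metrisable topology of pointwise convergence of $(\xi,b)\mapsto\rho(\xi)b$. By \cite[Corollary 4.15]{GKN}, $\rho\wc\theta$ is equivalent to $\rho^\infty\oplus\theta^\infty\sim_\cC\theta^\infty$. In particular,
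\begin{equation}\label{eq:absorb}
\rho\wc\theta\quad\Longrightarrow\quad\rho\oplus\theta^\infty\sim_\cC\theta^\infty.
\end{equation}

\subsection{Tensorial absorption}
Let $\cD$ be the Jiang--Su algebra $\cZ$ or $\Oi$. The action $\beta$ is \emph{$\cD$-stable} if it is cocycle conjugate to $\beta\otimes\id_\cD$. Note that $\Oi$-stability implies $\cZ$-stability.

\begin{lemma}\label{lem:kappa}
If $\beta$ is $\cD$-stable, then there are a cocycle conjugacy $\kappa\colon B\otimes\cD\to B$ and a norm-continuous unitary path $w_s\in\cM(B)$ such that $\kappa_s=\Ad(w_s)\circ\kappa$ satisfies $\kappa_s(\eta\otimes1)\to\eta$ for all $X\in\cC$ and $\eta\in\beta(X)$.
\end{lemma}
\begin{proof}
We may assume that $(B,\beta)=(B'\otimes\cD,\beta'\otimes\id)$. Fix an isomorphism $\mu\colon\cD\otimes\cD\to\cD$. Any two unital endomorphisms of $\cD$ are asymptotically unitarily equivalent (\cite[Theorem 2.2]{DW}), so $z_s\mu(d\otimes1)z_s^*\to d$ for some unitary path $z_s\in\cD$. Take $\kappa=\id\otimes\mu$ and $w_s=1\otimes z_s$.
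\end{proof}

Let $F(B)^\beta$ be the C$^*$-algebra of bounded sequences $(y_n)$ in $B$ with $[y_n,\eta]\to0$ for all $X$ and $\eta\in\beta(X)$, modulo those with $y_nb\to0$ for all $b\in B$. It is unital. Allowing $y_n\in\cM(B)$ gives the same algebra, as one sees by multiplying with an approximate unit.

\begin{theorem}[{\cite[Theorem 4.4]{EGJ}}]\label{thm:EGJ}
For separable $B$, the action $\beta$ is $\cD$-stable if and only if $\cD$ embeds unitally into $F(B)^\beta$. In particular, $\beta$ is $\Oi$-stable if $F(B)^\beta$ is properly infinite.
\end{theorem}

\begin{theorem}[Jiang \cite{Ji}; see also \cite{Hua}]\label{thm:Jiang}
Let $N$ be a unital C$^*$-algebra. Any two full projections in $N\otimes\cZ$ with the same $\K_0$-class are Murray--von Neumann equivalent, and every class in $\K_1(N\otimes\cZ)$ is represented by a unitary in $N\otimes\cZ$.
\end{theorem}

\section{Stabilising along a homotopy}

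In this section we show that the stabilising summand only has to account for the representations that occur in a given homotopy. This also reproves the main implication of Theorem \ref{thm:GKN}, without Kasparov's technical theorem. For group actions, a relative statement of this kind is obtained in \cite{Sz} through operator homotopies. Cyclically permuting samples of a homotopy, and working over $[0,1]$ to obtain a path of unitaries, are devices familiar from \cite{Ph}. Cutting down a logarithm by a quasicentral approximate unit is taken from \cite[Section 4]{GS25}.

\begin{prop}\label{prop:relative}
Let $(\Phi,\Psi)$ be a homotopy with $\Phi^0=\Psi^0$ and $(\Phi^1,\Psi^1)=(\phi,\psi)$. If $\Phi^s,\Psi^s\wc\rho$ for all $s$, then $\phi\oplus\rho^\infty\sae\psi\oplus\rho^\infty$.
\end{prop}
\begin{proof}
Let $\tilde\rho$ be the constant representation over $IB$ given by $\rho$. If $\Theta$ is a representation over $IB$ with $\Theta^s\wc\rho$ for all $s$, then $\Theta\wc\tilde\rho$. Indeed, for $b\in IB$ the functions $b_s^*b_s$ and $b_s^*\Theta^s(\xi)b_s$ are norm-continuous. Take a fine partition of unity $(g_j)$ with points $s_j\in\operatorname{supp}g_j$. If the elements $c_{jk}$ witness $\Theta^{s_j}\wc\rho$ for $b_{s_j}$, then the elements $g_j^{1/2}c_{jk}$ witness $\Theta\wc\tilde\rho$ for $b$.

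\emph{Step 1: a point-norm continuous path.} By \eqref{eq:absorb} over $IB$, there is a unitary $U\in\cM(IB)$ such that $\Ad(U)(\Phi\oplus\tilde\rho^\infty)-\tilde\rho^\infty$ has compact values. The same then holds with $\Psi$ in place of $\Phi$. Compact operators over $IB$ are norm-continuous functions with compact values. So the two paths
\[s\mapsto\Ad(U_s)(\Phi^s\oplus\rho^\infty),\qquad s\mapsto\Ad(U_s)(\Psi^s\oplus\rho^\infty)\]
are point-norm continuous and constant modulo compacts, and they agree at $s=0$. Join them and conjugate by $U_1^*$. We get a point-norm continuous path $(\sigma_s)_{s\in[0,1]}$ from $\phi\oplus\rho^\infty$ to $\psi\oplus\rho^\infty$, such that $\sigma_s\wc\rho$ and $(\sigma_s,\sigma_0)$ is a $\cC$-Cuntz pair for each $s$.

\emph{Step 2: approximate equivalence over $[0,1]$.} Fix $\eps>0$ and finitely many $\xi$; all estimates in this step refer to these. For $0\leq j\leq n$, let $\Sigma_j$ be the representation $s\mapsto\sigma_{js/n}$ over $IB$. For large $n$, each $\Sigma_j$ is within $\eps$ of $\Sigma_{j-1}$. Put $\Theta=\Sigma_1\oplus\dots\oplus\Sigma_n$. A cyclic permutation matrix $S\in M_{n+1}$ conjugates $\Sigma_0\oplus\Theta$ to $\Sigma_n\oplus\Sigma_0\oplus\dots\oplus\Sigma_{n-1}$, which is within $\eps$ of $\Sigma_n\oplus\Theta$.

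Write $S=\exp(iH)$ with $H=H^*\in M_{n+1}$. Let $e_k\in IB$ be an approximate unit that is quasicentral for $\Sigma_0$, and put $S_k=\exp(iH\otimes e_k)\in\cU(1+M_{n+1}(IB))$. Then $S_k\to S$ strictly and $[S_k,1\otimes\Sigma_0(\xi)]\to0$. Since $(\Sigma_0\oplus\Theta)(\xi)-1\otimes\Sigma_0(\xi)$ is compact,
\[\Ad(S_k)(\Sigma_0\oplus\Theta)(\xi)\longrightarrow\Ad(S)(\Sigma_0\oplus\Theta)(\xi)\]
in norm. So some $S_k$ conjugates $\Sigma_0\oplus\Theta$ to within $2\eps$ of $\Sigma_n\oplus\Theta$. By \eqref{eq:absorb}, a multiplier unitary $V$ conjugates $\Theta\oplus\tilde\rho^\infty$ to within $\eps$ of $\tilde\rho^\infty$. The unitary $\Ad(1\oplus V)(S_k\oplus1)$ lies in $1+M_2(IB)$ and conjugates $\Sigma_0\oplus\tilde\rho^\infty$ to within $4\eps$ of $\Sigma_n\oplus\tilde\rho^\infty$.

\emph{Step 3: the unitary path.} Put $\tau_s=\sigma_s\oplus\rho^\infty$. Step 2 gives $u^{(m)}\in\cU(1+IB)$ for $m\geq1$ with
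\[\sup_s\|\Ad(u^{(m)}_s)\tau_0(\xi)-\tau_s(\xi)\|\longrightarrow0\qquad(m\to\infty).\]
Replacing $u_s^{(m)}$ by $u_s^{(m)}u_0^{(m)*}$, we may assume $u_0^{(m)}=1$. Let $u^{(0)}=1$ and
\[v_{m+s}=u_1^{(m)}u_s^{(m)*}u_s^{(m+1)},\qquad m\geq0,\ s\in[0,1].\]
This is a continuous path in $\cU(1+B)$ with $v_0=1$. For large $m$ the three factors, from right to left, approximately carry $\tau_0$ to $\tau_s$, $\tau_s$ to $\tau_0$, and $\tau_0$ to $\tau_1$, uniformly in $s$. Hence $\tau_0\sae\tau_1$. Finally, $\rho^\infty\oplus\rho^\infty$ is unitarily equivalent to $\rho^\infty$.
\end{proof}

\section{Dominant \texorpdfstring{$\cC$}{C}-cocycle representations}

We now introduce our substitute for absorption and give ways of verifying it.

\subsection{Asymptotic embeddings}

\begin{defn}
An \emph{asymptotic embedding} of a representation $\rho$ into a representation $\theta$ is a bounded norm-continuous path $x\colon[0,\infty)\to\cM(B)$ such that, for all $b,c\in B$,
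\[c(x_t^*x_t-1)b\longrightarrow0,\qquad(\theta(\xi)x_t-x_t\rho(\xi))b\longrightarrow0.\]
If one exists, we say that $\theta$ \emph{dominates} $\rho$. We call $\theta$ \emph{dominant} if it dominates every representation.
\end{defn}

By boundedness, the convergence is uniform for $b,c$ in compact sets, and it suffices to test it when $b=c$ is a fixed strictly positive element. Taking $c_1=x_tb$ in the definition of $\wc$ shows that domination implies $\cC$-weak containment.

\begin{lemma}\label{lem:dom}
Domination is transitive. Moreover, the following hold.
\begin{enumerate}
\item Absorbing representations are dominant. If $\rho\wc\theta$, then $\theta^\infty$ dominates $\rho$.
\item If $\rho$ is in the point-strict closure of the unitary orbit of $\theta$, then $\theta\oplus\theta$ dominates $\rho$.
\item If $\rho\wc\theta$, then $\theta\otimes1$ dominates $\rho\otimes1$ over $B\otimes\Oi$.
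\end{enumerate}
\end{lemma}
\begin{proof}
Let $x$ embed $\rho$ into $\theta$, let $y$ embed $\theta$ into $\sigma$, and let $h\in B$ be strictly positive. As $s\to\infty$, both $(x_th)^*(y_s^*y_s-1)x_th$ and $(\sigma(\xi)y_s-y_s\theta(\xi))x_th$ tend to $0$ locally uniformly in $t$. So $y_{s(t)}x_t$ embeds $\rho$ into $\sigma$ if $s(t)$ is fast enough.

(i) Restrict a unitary path implementing $\theta\oplus\rho\sim_\cC\theta$, respectively \eqref{eq:absorb}, to the summand $\rho$.

(ii) Choose unitaries with $u_n^*\theta(\cdot)u_n\to\rho$. Let $j_n\colon B\to B^2$ be the first coordinate inclusion for even $n$ and the second one for odd $n$. The isometries $x_{n+s}=\sqrt{1-s}\,j_nu_n+\sqrt s\,j_{n+1}u_{n+1}$, for $s\in[0,1]$, form an asymptotic embedding.

(iii) Let $s_0,s_1,\ldots\in\Oi$ be isometries with orthogonal ranges, and put
\begin{equation}\label{eq:fn}
f_n(t)=\min\{1,\max\{0,t-n\}\}.
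\end{equation}
The locally finite sum $x_t=\sum_nf_n(t)\,r_n^*\otimes s_n$ satisfies $(\theta(\xi)\otimes1)x_t=x_t(\theta^\infty(\xi)\otimes1)$. Also $x_t^*x_t=\sum_nf_n(t)^2r_nr_n^*\otimes1$ increases strictly to $1$. So $\theta\otimes1$ dominates $\theta^\infty\otimes1$, which dominates $\rho\otimes1$ by (i).
\end{proof}

\begin{lemma}\label{lem:prime}
In the situation of Lemma \ref{lem:kappa}, put $\phi'=\kappa\circ(\phi\otimes1_\cD)$ for a representation $\phi$. Then $(w_s)$ is an asymptotic embedding of $\phi'$ into $\phi$, and $(w_s^*)$ is one of $\phi$ into $\phi'$.
\end{lemma}
\begin{proof}
Let $\Delta_s=w_s\phi'(\xi)w_s^*-\phi(\xi)$. For $c\in B$ we have $\kappa_s(c\otimes1)\to c$ and $\kappa_s(\phi(\xi)c\otimes1)\to\phi(\xi)c$, so $\Delta_sc\to0$. This gives the second claim. For the first, we need $\Delta_sw_sb\to0$, and we may take $b=\kappa(c\otimes d)$. Then $w_sb=\kappa_s(c\otimes1)w_s\kappa(1\otimes d)$, and $\Delta_s\kappa_s(c\otimes1)\to0$.
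\end{proof}

\begin{cor}\label{cor:Oinf}
If $\beta$ is $\Oi$-stable, then $\theta$ dominates $\rho$ if and only if $\rho\wc\theta$.
\end{cor}
\begin{proof}
Suppose $\rho\wc\theta$. By Lemmas \ref{lem:prime} and \ref{lem:dom}(iii), each of $\theta,\theta',\rho',\rho$ dominates the next.
\end{proof}

\subsection{Outer actions on Kirchberg algebras}
This subsection is only needed for Corollary \ref{cor:D} and for examples. It follows the pattern of Kirchberg's approximation of nuclear maps by compressions, and of its dynamical version in \cite{GS24}.

Let $B$ be a Kirchberg algebra and let $\beta$ be \emph{outer}, that is, fully faithful. For $1\neq X\in\Irr(\cC)$, the correspondence $\beta(X)$ is given by an irreducible, non-inner endomorphism of $B$ of finite index. Such endomorphisms are properly outer, by \cite{Kis} in the surjective case and by \cite[Theorem A]{HM}, extending \cite{Iz}, otherwise. Explicitly, for $\eta\in\beta(X)$ and every non-zero hereditary subalgebra $H\subset B$,
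\begin{equation}\label{eq:Kish}
\inf\{\|h\eta h\|: h\in H_+,\ \|h\|=1\}=0.
\end{equation}

The module $\ell^2_\beta=\bigoplus_{Y\in\Irr(\cC)}\beta(Y)\otimes\beta(\overline Y)$ carries the equivariant structure $\bU_X\colon\beta(X)\otimes\ell^2_\beta\to\ell^2_\beta\otimes\beta(X)$ given by the regular half-braiding (\cite{NY,QAP}). We need one feature of it. For $Y\in\Irr(\cC)$, the restriction of $\bU_Y$ to the summand indexed by $1$ is a non-zero multiple of
\begin{equation}\label{eq:reg}
1\otimes R_Y\colon\beta(Y)\to\bigl(\beta(Y)\otimes\beta(\overline Y)\bigr)\otimes\beta(Y).
\end{equation}
The \emph{amplified QAP} (\cite[Definition B]{QAP}) provides in particular a net $\zeta_i\in(\ell^2_\beta)^\infty$ with
\begin{equation}\label{eq:QAP}
T_{\zeta_i}^*\bU_X^\infty(\eta\otimes\zeta_i)\longrightarrow\eta,\qquad X\in\Irr(\cC),\ \eta\in\beta(X).
\end{equation}
Every $\cC$ has an outer action with this property on a Kirchberg algebra (\cite[Corollary G]{QAP}).

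\begin{theorem}\label{thm:Kirchberg}
Let $B$ be a Kirchberg algebra and let $\beta$ be outer with the amplified QAP. Then $\beta$ is $\Oi$-stable, and every representation $\phi$ whose unitisation $\phi_1^+\colon A^+\to\cM(B)$ is injective is dominant.
\end{theorem}
\begin{proof}
The \emph{coefficient} of a vector $e$ in a $\cC$-correspondence $(E,\rho)$ consists of $\langle e,e\rangle\in B$ and the maps $\alpha(X)\to\beta(X)$, $\xi\mapsto T_e^*\rho(\xi)e$. By naturality, irreducible $X$ suffice. Let $\cS$ be the pointwise norm closure of the set of coefficients of $\phi$. We will show that $\cS$ contains all coefficients of all representations.

\emph{Step 1.} For every completely positive map $\Gamma\colon A^+\to B$, the set $\cS$ contains the family given by $\Gamma(1)$, by $\Gamma|_A$ at $X=1$, and by $0$ at all other irreducible $X$.

Let $\omega$ be a pure state on $B$. Its GNS representation is faithful on $\cM(B)$, and so gives a faithful representation of $A^+$. By the Hahn--Banach theorem, every completely positive map $A^+\to M_n$ is therefore a pointwise limit of sums of maps $a\mapsto[\omega(x_i^*\phi_1^+(a)x_j)]_{ij}$ with $x_i\in B$. Every completely positive map $M_n\to B$ is a sum of maps $[\lambda_{ij}]\mapsto\sum\lambda_{ij}c_i^*c_j$. Since $B$ is nuclear, we may thus assume that
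\[\Gamma(a)=\sum_{k,i,j}\omega(x_{ki}^*\phi_1^+(a)x_{kj})\,c_{ki}^*c_{kj}\]
for finitely many $x_{ki},c_{ki}\in B$.

Fix $\eps>0$, finitely many $a\in A^+$, and finitely many $\xi$ belonging to non-trivial irreducible objects. By excision (\cite{AAP}) and real rank zero, there is a non-zero projection $p\in B$ with $\|pbp-\omega(b)p\|<\eps$ for all $b=x_{ki}^*\phi_1^+(a)x_{lj}$. Using \eqref{eq:Kish} repeatedly to shrink $p$, we also get $\|p\eta p\|<\eps$ for all $\eta=x_{ki}^*\phi(\xi)x_{lj}$. By pure infiniteness there are partial isometries $d_k\in pB$ with orthogonal ranges and $\|d_k^*d_kc_{ki}-c_{ki}\|<\eps$. On the chosen elements, the coefficient of $\sum_{k,i}x_{ki}d_kc_{ki}$ tends to the required family as $\eps\to0$.

\emph{Step 2.} For a vector $e$ in a $\cC$-correspondence $(E,\rho)$, and $\xi\in\alpha(Y)$, $\eta\in\beta(\overline Y)$, define the \emph{translate}
\[\xi\cdot e\cdot\eta=(1_E\otimes\overline R_Y^*)(\rho(\xi)e\otimes\eta)\in E.\]
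If the coefficient of $e$ lies in $\cS$, then so does that of every vector in the closed span of $eB$ and the translates of $e$.

Indeed, let $f=\xi\cdot e\cdot\eta$ and $f'=\xi'\cdot e\cdot\eta'$. By \eqref{eq:bar}, $T_{f'}^*=T_{\eta'}^*T_e^*\rho(\overline{\xi'})$. So, for $\zeta\in\alpha(X)$,
\[T_{f'}^*\rho(\zeta)f=(T_{\eta'}^*\otimes1_X\otimes\overline R_Y^*)\bigl(T_e^*\rho(\overline{\xi'}\otimes\zeta\otimes\xi)e\otimes\eta\bigr).\]
The same formula with the appropriate factors omitted computes $\langle f',f\rangle$, and covers the case that $f$ or $f'$ has the form $eb$. Thus the coefficient of $eb+\sum_i\xi_i\cdot e\cdot\eta_i$ is a continuous function of the coefficient of $e$, and this function does not depend on $(E,\rho)$. It maps coefficients of $\phi$ to coefficients of $\phi$, so it preserves $\cS$.

\emph{Step 3.} Let $\rho$ be a representation. It restricts to $E=\overline{\rho_1(A)B}$, and $\rho(\alpha(Y))E$ spans a dense subspace of $E\otimes\beta(Y)$ by \cite[Lemma 2.31]{AKK}. Consider the $\cC$-correspondence
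\[F=(E\otimes\ell^2_\beta)^\infty\oplus B,\]
where $\xi\in\alpha(X)$ acts by $(1\otimes\bU_X)(\rho(\xi)\otimes1)$ on each $E\otimes\ell^2_\beta$ and by $0$ on $B$. Let $F_0=E^\infty\oplus B$ consist of the summands indexed by $1$ together with $B$.

By \eqref{eq:reg}, the coefficients of vectors in $F_0$ have the form treated in Step 1. By \eqref{eq:reg} and the conjugate equations, for $e\in E$ and irreducible $Y$ the translate $\xi\cdot e\cdot\eta$ in $E\otimes\ell^2_\beta$ is a non-zero multiple of $\rho(\xi)e\otimes\eta$. So $F_0$ and its translates span a dense subspace of $F$. Given $e_1,\dots,e_m\in F_0$, the vector $e=\sum_ie_ir_i^*\in F_0$ satisfies $e_i=er_i\in\overline{eB}$ and $\xi\cdot e_i\cdot\eta=\xi\cdot e\cdot(r_i\eta)$. Step 2 now shows that $\cS$ contains every coefficient of $F$.

Let $b\in B$ and let $a\in A$ be a positive contraction. By \eqref{eq:QAP}, the coefficients of
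\[\bigl(\rho_1(a)b\otimes\zeta_i,\ (1-\rho_1(a)^2)^{1/2}b\bigr)\in F\]
converge to the family given by $b^*b$ and $\xi\mapsto b^*\rho(a\xi a)b$. Letting $a$ run through an approximate unit, we see that the coefficient of $b$ for $\rho$ lies in $\cS$. In particular, $\rho\wc\phi$.

\emph{Step 4.} Apply Step 3 to $A=B$, $\phi=\id$, $\rho=\id\oplus\id$ and the vectors $(h_nr_1^*,h_nr_2^*)\in B^2$, where $(h_n)$ is an approximate unit. Multiplying the approximating vectors on the right by $r_i$ gives $x_{n,1},x_{n,2}\in B$ with
\[x_{n,i}^*x_{n,j}-\delta_{ij}h_n^2\to0,\qquad x_{n,i}^*\eta x_{n,i}\to\eta\quad(\eta\in\beta(X)).\]
For $x=x_{n,i}$, the inner product of $\eta x-x\eta$ with itself is
\[x^*\langle\eta,\eta\rangle x-\langle x^*\eta x,\eta\rangle-\langle\eta,x^*\eta x\rangle+\langle\eta,x^*x\eta\rangle,\]
which tends to $0$. So $F(B)^\beta$ contains two isometries with orthogonal ranges, and $\beta$ is $\Oi$-stable by Theorem \ref{thm:EGJ}. Dominance follows from Step 3 and Corollary \ref{cor:Oinf}.
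\end{proof}

\section{Removing the stabilising summand}

The first result of this section transports the relation $\sae$ along asymptotic embeddings. The second cancels a direct summand from it.

\begin{lemma}\label{lem:transfer}
Let $(\phi,\psi)$ and $(\phi',\psi')$ be $\cC$-Cuntz pairs. Suppose that a single path $x$ is an asymptotic embedding both of $\phi'$ into $\phi$ and of $\psi'$ into $\psi$, and that
\[\|x_s(\phi'(\xi)-\psi'(\xi))x_s^*-(\phi(\xi)-\psi(\xi))\|\longrightarrow0.\]
If $\phi'\sae\psi'$, then $\phi\sae\psi$.
\end{lemma}
\begin{proof}
Let $u_t=1+k_t$ implement $\phi'\sae\psi'$ and put $v_{s,t}=1+x_sk_tx_s^*\in1+B$. Since $u_t$ is unitary,
\[v_{s,t}^*v_{s,t}-1=x_sk_t^*(x_s^*x_s-1)k_tx_s^*,\]
and similarly for $v_{s,t}v_{s,t}^*-1$. Both tend to $0$ as $s\to\infty$, locally uniformly in $t$. Omitting the argument $\xi$, we also have
\begin{align*}
(v_{s,t}\phi-\psi v_{s,t})-x_s(u_t\phi'-\psi'u_t)x_s^*={}&(\phi-\psi)-x_s(\phi'-\psi')x_s^*\\
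&+x_sk_t(x_s^*\phi-\phi'x_s^*)\\
&-(\psi x_s-x_s\psi')k_tx_s^*.
\end{align*}
Each of the three lines on the right tends to $0$ as $s\to\infty$, locally uniformly in $t$. For the second line this uses \eqref{eq:dual}.

Put $v_t=v_{s(t),t}$ with $s(t)$ fast enough. Then $v_0=1$, every $v_t$ is invertible, and $v_t^*v_t\to1$. As $x$ is bounded and $u_t\phi'(\xi)-\psi'(\xi)u_t\to0$, we also get $v_t\phi(\xi)-\psi(\xi)v_t\to0$. The path $v_t|v_t|^{-1}$ implements $\phi\sae\psi$.
\end{proof}

\begin{cor}\label{cor:untensor}
Let $\beta$ be $\cZ$-stable and let $(\phi,\psi)$ be a $\cC$-Cuntz pair. If $\phi\otimes1_\cZ\sae\psi\otimes1_\cZ$, then $\phi\sae\psi$.
\end{cor}
\begin{proof}
Apply Lemma \ref{lem:transfer} to $\phi',\psi'$ and $x=w$ from Lemma \ref{lem:prime}. The displayed hypothesis holds because $\kappa_s(\eta\otimes1)\to\eta$ for $\eta=\phi(\xi)-\psi(\xi)$.
\end{proof}

The algebra $L$ in the next proof is a relative of the localisation algebras of \cite{DWW}. Jiang's work was brought to bear on $\KK$-uniqueness in \cite{CGSTW}, through $\K_1$-injectivity of a Paschke dual algebra tensored with $\cZ$. Here we use cancellation of full projections instead.

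\begin{theorem}\label{thm:cancel}
Let $\beta$ be $\cZ$-stable and let $(\phi,\psi)$ be a $\cC$-Cuntz pair. Suppose that $\theta$ is dominated by $\phi^{\oplus n}$ and by $\psi^{\oplus n}$ for some $n$. If $\phi\oplus\theta\sae\psi\oplus\theta$, then $\phi\sae\psi$.
\end{theorem}
\begin{proof}
Let $\sigma=\phi\oplus\psi\oplus\theta$ and let $\Lambda=M_2\oplus\bC\subset M_3$. Let $L$ be the set of paths $\lambda+k$ with $\lambda\in\Lambda$ and $k\in C_b([0,\infty),M_3(B))$ such that $[\lambda+k_t,\sigma(\xi)]\to0$. By \eqref{eq:dual}, $L$ is a unital C$^*$-algebra. It contains $p=e_{11}$, $q=e_{22}$ and $r=e_{33}$. Let $I$ be the kernel of the character $\lambda+k\mapsto\lambda_{33}$. A path implementing $\phi\oplus\theta\sae\psi\oplus\theta$ defines $U\in L$ with
\[U^*U=p+r,\qquad UU^*=q+r,\qquad U_0=e_{21}+e_{33}.\]

We claim that $p$ and $q$ are full in $I$. Let $J\subset I$ be the ideal generated by $p$. An element of $rIr$ is a bounded path $k_t\in B$ with $[k_t,\theta(\xi)]\to0$. Let the column $(x^{(i)}_s)_{i=1}^n$ be an asymptotic embedding of $\theta$ into $\phi^{\oplus n}$, and let $\eps>0$. If $s(t)$ is fast enough, the paths $y^{(i)}_t=x^{(i)}_{s(t)}k_t$ satisfy
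\[\phi(\xi)y_t^{(i)}-y_t^{(i)}\theta(\xi)\to0,\qquad\sup_t\Bigl\|\sum_iy_t^{(i)*}y_t^{(i)}-k_t^*k_t\Bigr\|\leq\eps.\]
The first condition says that $y^{(i)}$ defines an element of $pLr\subset J$. The second then gives $k^*k\in J$. So $rIr\subset J$, and hence $Ir\subset J$. As $U-r\in I$, we have
\[U=Up+(U-r)r+r\equiv r\pmod J.\]
Thus $q=UU^*-r\in J$, and $I=I(p+q+r)\subset J$. The argument for $q$ is symmetric, which proves the claim.

We have $[p]=[q]$ in $\K_0(L)$, and hence in $\K_0(I)$, as $L=I+\bC1$. Inclusions of full corners induce isomorphisms in $\K$-theory, so $[p]=[q]$ in $\K_0((p+q)L(p+q))$. Regard $L$ as a subalgebra of $L\otimes\cZ$. Theorem \ref{thm:Jiang} gives $V\in L\otimes\cZ$ with $V^*V=p$ and $VV^*=q$.

It remains to normalise $V$. Consider the unitary $W=U^*(V+r)+q$. Replacing $V$ by $Vw$, for a unitary $w\in pLp\otimes\cZ$, replaces $W$ by $W(w+1-p)$. The map $\K_1(pLp\otimes\cZ)\to\K_1(L\otimes\cZ)$ is an isomorphism, because $p$ is full in $I$ and $L\otimes\cZ$ is a split extension of $\cZ$ by $I\otimes\cZ$. So by Theorem \ref{thm:Jiang} we may assume that $[W]=0$. The image of $V$ in $\Lambda\otimes\cZ$ is $e_{21}\otimes z$ for a unitary $z\in\cZ$. Replacing $V$ by $V(p\otimes z^*)$, we may assume that $z=1$. This does not change $[W]$, since $\K_1(\cZ)=0$.

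Now $V$ is given by a norm-continuous path $v_t\in\cU(1+B\otimes\cZ)$. Approximating $V$ by sums of elementary tensors shows that
\[v_t(\phi(\xi)\otimes1)-(\psi(\xi)\otimes1)v_t\longrightarrow0.\]
The value of $W$ at $t=0$ is $v_0\oplus1\oplus1$, which therefore has trivial class in $\K_1((\Lambda+M_3(B))\otimes\cZ)$. This algebra is a split extension of $\Lambda\otimes\cZ$, so $[v_0]=0$ in $\K_1(B\otimes\cZ)$. As $B\otimes\cZ$ is stable, there is a path from $1$ to $v_0$ in $\cU(1+B\otimes\cZ)$. Hence $\phi\otimes1\sae\psi\otimes1$, and Corollary \ref{cor:untensor} applies.
\end{proof}

\section{Obstructions to uniqueness}

In this section we prove the negative parts of Theorems \ref{intro:B} and \ref{intro:C}. The first uses a continuous field of Hilbert spaces over the unit ball of $\ell^2$ that goes back to Dixmier and Douady (\cite{DD}). The obstruction is the classical one behind Bott's computation of $\pi_{2n}(U(n))$. A related homotopy obstruction for unit vectors in a Hilbert module appears in \cite{RRT}.

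\begin{theorem}\label{thm:example}
Let $\cC$ be trivial and $A=\bC$. There are a separable commutative C$^*$-algebra $B_0$ and a Cuntz pair $(\phi,\psi)$ of dominant representations over $B=B_0\otimes\bK$ such that $[\phi,\psi]=0$, but $\phi$ and $\psi$ are not even approximately unitarily equivalent by unitaries in $1+B$.
\end{theorem}
\begin{proof}
Let $\Omega$ be the closed unit ball of $\ell^2$ with the weak topology, and let $C=C(\bT\times\Omega)$, with variables $(z,\omega)$. The $(\ell^2\oplus\bC)$-valued functions
\[e_0=\bigl(\omega,\sqrt{1-\|\omega\|^2}\bigr),\qquad e_j=(\delta_j,0)\quad(j\geq1)\]
have continuous inner products, so they generate a Hilbert $C$-module $E$. Let $p_j\in\cK(E)$ be the projection onto $e_jC$, and put
\[w=(1+(z-1)p_0)(1+(\overline z-1)p_1)\in\cU(1+\cK(E)).\]
Since $p_0$ and $p_1$ are equivalent and $z$ is central, $[w]=0$ in $\K_1(\cK(E))$.

\emph{The unitary $w$ is not null-homotopic in $\cU(1+\cK(E))$.} Suppose it is. Let $E_n$ be the closed submodule generated by $e_0,\dots,e_n$. The union of the $\cK(E_n)$ is dense in $\cK(E)$, so $w$ is null-homotopic in $\cU(1+\cK(E_n))$ for some $n\geq2$. Restrict to $\omega\in S^{2n-1}\subset\bC^n$. There $e_0=\sum_{j=1}^n\omega_je_j$, and $E_n$ becomes free of rank $n$. It follows that the map
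\[g\colon\bT\times S^{2n-1}\to U(n),\qquad g(z,\omega)=1+(z-1)\omega\omega^*,\]
is homotopic to a map that does not depend on $\omega$. So $g$ extends over $\bT\times D^{2n}$. Now $g$ factors through $S^{2n-1}\to\CP^{n-1}$, which is the attaching map of the top cell of $\CP^n$. We thus obtain a map $\bT\times\CP^n\to U(n)$ and, by clutching, a rank $n$ bundle $V$ over $S^2\times\CP^n$.

Write $[V]-n=\mathfrak b\times y$, where $\mathfrak b$ is the Bott class and $y\in\K^0(\CP^n)$. By the formula for $g$, the class $y$ agrees over $\CP^{n-1}$ with the tautological line bundle $\gamma$. Hence $y=[\gamma]+m([\gamma]-1)^n$ for an integer $m$, and
\[\operatorname{ch}_{n+1}(V)=\Bigl(\frac1{n!}+m\Bigr)\operatorname{ch}(\mathfrak b)\,c_1(\gamma)^n\neq0.\]
On the other hand, $V$ is trivial over $\{\mathrm{pt}\}\times\CP^n$. So its Chern classes of positive degree are multiples of $\operatorname{ch}(\mathfrak b)$, and all their products vanish. Newton's identity gives $\operatorname{ch}_{n+1}(V)=(-1)^nc_{n+1}(V)/n!$, which is $0$ as $V$ has rank $n$. This is a contradiction.

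\emph{The Cuntz pair.} Let $H=\ell^2(C)$ and $D=\cK(E\oplus H)\cong C\otimes\bK$. Let $P\in\cM(D)$ be the projection onto $E$, and extend $w$ by $1$ on $H$. As $D$ is stable, there is a path $(w_s)_{s\in[0,1]}$ in $\cU(1+D)$ from $1$ to $w$. Put $B=C_0((0,1),D)$, and define $\phi(1)=P$ and $\psi(1)=Q=(w_sPw_s^*)_s$. Since $w$ commutes with $P$, we have $Q-P\in B$.

The corner of $M_2(D)$ given by $P\oplus1$ is stable. So there is a path $(g_s)$ of unitaries from $1$ to $w\oplus1$ with $g_s-1$ in this corner. The unitary $((w_s\oplus1)g_s^*)_s\in1+M_2(B)$ conjugates $P\oplus1$ to $Q\oplus1$. Thus $[\phi,\psi]=0$ by Theorem \ref{thm:GKN}.

If $P$ and $Q$ were approximately unitarily equivalent by unitaries in $1+B$, then $vPv^*=Q$ for some $v\in\cU(1+B)$. The unitaries $v_s^*w_s$ would commute with $P$, and their restrictions to $E$ would connect $1$ to $w$. We have seen that this is impossible.

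\emph{Dominance.} With $f_j$ as in \eqref{eq:fn}, define $x_t\colon H\to E\subset E\oplus H$ by $\delta_j\mapsto f_j(t)e_j$ for $j\geq1$. Let $S\colon H\to E\oplus H$ be the inclusion. Through a unitary $H\cong E\oplus H$, regard these as elements of $\cM(D)\subset\cM(B)$. Then $Px_t=x_t$, $x_t^*x_t\to1$ strictly, $S^*S=1$ and $PS=0$. A representation of $\bC$ is a projection $R\in\cM(B)$, and $x_tR+S(1-R)$ embeds it asymptotically into $\phi$. So $\phi$ is dominant, and so is its unitary conjugate $\psi$.
\end{proof}

Call a homotopy $(\Phi,\Psi)$ \emph{homogeneous} if all the representations $\Phi^s$ and $\Psi^s$ are $\cC$-weakly contained in one another.

\begin{prop}\label{prop:converse}
Let $B$ be separable and $\beta$ be $\cZ$-stable, and put $(A,\alpha)=(B\otimes C[0,1],\beta\otimes\id)$. Suppose that $\phi\sae\psi$ whenever $(\phi,\psi)$ is joined to a degenerate pair by a homogeneous homotopy. Then $\beta$ is $\Oi$-stable.
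\end{prop}
\begin{proof}
By cocycle conjugacy, the hypothesis also holds for representations of $A$ over $B\otimes\cZ$. By \cite{Ro}, $\cZ$ has strict comparison, and there is a unital embedding $\iota_0\colon C[0,1]\to\cZ$ on which the trace $\tau$ is Lebesgue measure. For $s\in[0,1]$, let $\iota_s(f)$ be the image under $\iota_0$ of $t\mapsto f(t^{1+3s})$. Then $\phi^s=\id_B\otimes\iota_s$ is a point-norm continuous path of $\cC$-cocycle morphisms.

We check that $\phi^s\wc\phi^{s'}$ for all $s,s'$. Let $h$ be a bump function near a point $t$. By simplicity there are $d_k\in\cZ$ with $\sum_kd_k^*\iota_{s'}(h)^2d_k=1$. For $z\in\cZ$ and $c_k=\iota_{s'}(h)d_kz$, the map $\sum_kc_k^*\iota_{s'}(\cdot)c_k$ approximates $f\mapsto f(t)z^*z$. Since $\iota_s$ is a pointwise limit of sums of maps of the latter form, it is a pointwise limit of maps $\sum_kc_k^*\iota_{s'}(\cdot)c_k$. The elements $(1\otimes c_k)b$ then witness the weak containment.

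So $(\phi^0,\phi^s)_s$ is a homogeneous homotopy. By hypothesis there are unitaries $u_n\in1+B\otimes\cZ$ with
\[u_n(\eta\otimes\iota_0(f))u_n^*\longrightarrow\eta\otimes\iota_1(f),\qquad\eta\in\beta(X),\ f\in C[0,1].\]
In particular, $[u_n,\eta\otimes1]\to0$. Let $\kappa_n$ be as in Lemma \ref{lem:kappa}. Then $u=(\kappa_n(u_n))_n$ is a unitary in $F(B)^\beta$, and $j(z)=(\kappa_n(1\otimes z))_n$ defines a unital $^*$-homomorphism $j\colon\cZ\to F(B)^\beta$. The displayed limit for $X=1$ gives $u\,j(\iota_0(f))u^*=j(\iota_1(f))$.

Take $f\geq0$ with open support $[0,1/4)$. Then $d_\tau(\iota_0(f))=1/4$ and $d_\tau(\iota_1(f))=1/\sqrt2>2/3$. By strict comparison in $\cZ$, in the Cuntz semigroup of $F(B)^\beta$ we have
\[2[1]\leq3[j(\iota_1(f))]=3[j(\iota_0(f))]\leq[1].\]
So $F(B)^\beta$ is properly infinite, and Theorem \ref{thm:EGJ} applies.
\end{proof}

\section{The \texorpdfstring{$\cC$}{C}-equivariant uniqueness theorems}

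It remains to assemble the results announced in the introduction.

\begin{theorem}\label{thm:A}
Let $(\phi,\psi)$ be a $\cC$-Cuntz pair and let $\theta$ be a dominant representation. Then $[\phi,\psi]=0$ if and only if $\phi\oplus\theta\sae\psi\oplus\theta$.
\end{theorem}
\begin{proof}
The ``if'' direction is contained in Theorem \ref{thm:GKN}. If $[\phi,\psi]=0$, that theorem gives $\rho$ with $\phi\oplus\rho\sae\psi\oplus\rho$. Let $x$ be an asymptotic embedding of $\rho$ into $\theta$, and apply Lemma \ref{lem:transfer} to the path $1\oplus x$.
\end{proof}

\begin{prop}\label{prop:optimal}
Suppose that there is a dominant $\cC$-cocycle morphism $\nu$ with $[\nu,0]=0$. Let $\theta$ be a representation of the form $\theta_0\oplus0$. Then $\phi\oplus\theta\sae\psi\oplus\theta$ holds for all $\cC$-Cuntz pairs of class zero if and only if $\theta$ is dominant.
\end{prop}
\begin{proof}
One direction is Theorem \ref{thm:A}. For the other, the pair $(\nu,0)$ gives $\nu\oplus\theta\sae0\oplus\theta$. So $0\oplus\theta$, which is unitarily equivalent to $\theta$, dominates $\nu$. It is therefore dominant.
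\end{proof}

In the setting of Theorem \ref{thm:Kirchberg}, any injective $\cC$-cocycle morphism with trivial class can serve as $\nu$. Some hypothesis is needed in Proposition \ref{prop:optimal}. For trivial $\cC$, $A=\bC$ and $B=\bK$ one may take $\theta=0$, since projections with compact difference and essential codimension zero are conjugate in $\cU(1+\bK)$.

\begin{theorem}\label{thm:B}
Let $(\phi,\psi)$ be a $\cC$-Cuntz pair with $[\phi,\psi]=0$.
\begin{enumerate}
\item If $\phi$ and $\psi$ are dominant, then $\phi\oplus\phi\sae\psi\oplus\psi$.
\item If $\phi$ is absorbing, then $\phi\sae\psi$.
\item If $\beta$ is $\cZ$-stable and $\phi^{\oplus n}$, $\psi^{\oplus n}$ are dominant for some $n$, then $\phi\sae\psi$. This applies in particular if $\phi$ and $\psi$ have point-strictly dense unitary orbits.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Theorem \ref{thm:A}, used first with $\theta=\phi$ and then with $\theta=\psi$, gives $\phi\oplus\phi\sae\psi\oplus\phi\sae\psi\oplus\psi$.

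For the other two parts, choose $\rho$ with $\phi\oplus\rho\sae\psi\oplus\rho$.

(ii) Since $\phi\oplus\rho^\infty\sim_\cC\phi$, there is an isometry $S\in\cM(B)$ such that $\phi(\xi)S-S\rho^\infty(\xi)$ is compact. The same then holds with $\psi$ in place of $\phi$. Interpolate the isometries $r_n$ by $r_{n+s}=\sqrt{1-s}\,r_n+\sqrt s\,r_{n+1}$. Then $\rho^\infty(\xi)r_t=r_t\rho(\xi)$, and $Tr_t\to0$ for every compact $T$. So the isometries $y_t=Sr_t$ satisfy
\[\phi(\xi)y_t-y_t\rho(\xi)\to0,\qquad\psi(\xi)y_t-y_t\rho(\xi)\to0,\qquad by_t\to0\quad(b\in B).\]
It follows that the row $x_t=(1\ \ y_t)$ is an asymptotic embedding of $\phi\oplus\rho$ into $\phi$ and of $\psi\oplus\rho$ into $\psi$. Moreover, $x_t(T\oplus0)x_t^*=T$ for all $T$. Lemma \ref{lem:transfer} gives $\phi\sae\psi$.

(iii) Apply Theorem \ref{thm:cancel} with $\theta=\rho$. The last sentence follows from Lemma \ref{lem:dom}(ii).
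\end{proof}

\begin{theorem}\label{thm:C}
Suppose that $\beta$ is $\Oi$-stable, and let $(\phi,\psi)$ be any $\cC$-Cuntz pair. The following are equivalent:
\begin{enumerate}
\item $\phi\sae\psi$;
\item there is a homotopy $(\Phi,\Psi)$ from a degenerate pair to $(\phi,\psi)$ such that every $\Phi^s$ and $\Psi^s$ is $\cC$-weakly contained in both $\phi$ and $\psi$.
\end{enumerate}
Conversely, a $\cZ$-stable action on a separable $B$ for which (ii) implies (i), for all separable $(A,\alpha,\fu)$ and all pairs, is $\Oi$-stable.
\end{theorem}
\begin{proof}
Suppose that $u_t$ implements (i). Each of $\phi$ and $\psi$ is a limit of unitary conjugates of the other, so they are $\cC$-weakly contained in each other. Put $\Phi^s=\phi$ for all $s$, $\Psi^s=\Ad(u_{s/(1-s)})\phi$ for $s<1$, and $\Psi^1=\psi$. This is a point-norm continuous path of $\cC$-Cuntz pairs as required in (ii).

Suppose that (ii) holds. Proposition \ref{prop:relative} gives $\phi\oplus\phi^\infty\sae\psi\oplus\phi^\infty$. Since $\phi^\infty\wc\phi\wc\psi$, Corollary \ref{cor:Oinf} shows that both $\phi$ and $\psi$ dominate $\phi^\infty$. Theorem \ref{thm:cancel} now gives (i).

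The converse follows from Proposition \ref{prop:converse}.
\end{proof}

Our proof of the converse uses $\cZ$-stability, and we do not determine which other actions satisfy the equivalence.

\begin{cor}\label{cor:D}
Let $B$ be a Kirchberg algebra and let $\beta$ be outer with the amplified QAP. Let $(\phi,\psi)$ be a $\cC$-Cuntz pair such that $\phi_1,\psi_1\colon A\to\cM(B)$ are injective and not unital. Then $[\phi,\psi]=0$ if and only if $\phi\sae\psi$.
\end{cor}
\begin{proof}
The hypothesis says that $\phi_1^+$ and $\psi_1^+$ are injective. By Theorem \ref{thm:Kirchberg}, $\beta$ is $\Oi$-stable and every representation is $\cC$-weakly contained in both $\phi$ and $\psi$. Condition (ii) of Theorem \ref{thm:C} therefore reduces to $[\phi,\psi]=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AAP} C.~A. Akemann, J.~Anderson, and G.~K. Pedersen. Excising states of C$^*$-algebras. \emph{Canad. J. Math.}, 38:1239--1260, 1986.
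\bibitem{AKK} Y.~Arano, K.~Kitamura, and Y.~Kubota. Tensor category equivariant KK-theory. \emph{Adv. Math.}, 453:109848, 2024.
\bibitem{CGSTW} J.~R. Carri\'on, J.~Gabe, C.~Schafhauser, A.~Tikuisis, and S.~White. Classifying $^*$-homomorphisms I: Unital simple nuclear C$^*$-algebras. arXiv:2307.06480.
\bibitem{DE01} M.~Dadarlat and S.~Eilers. Asymptotic unitary equivalence in KK-theory. \emph{K-Theory}, 23:305--322, 2001.
\bibitem{DE02} M.~Dadarlat and S.~Eilers. On the classification of nuclear C$^*$-algebras. \emph{Proc. London Math. Soc. (3)}, 85:168--210, 2002.
\bibitem{DWW} M.~Dadarlat, R.~Willett, and J.~Wu. Localization C$^*$-algebras and K-theoretic duality. \emph{Ann. K-Theory}, 3:615--630, 2018.
\bibitem{DW} M.~Dadarlat and W.~Winter. On the KK-theory of strongly self-absorbing C$^*$-algebras. \emph{Math. Scand.}, 104:95--107, 2009.
\bibitem{DD} J.~Dixmier and A.~Douady. Champs continus d'espaces hilbertiens et de C$^*$-alg\`ebres. \emph{Bull. Soc. Math. France}, 91:227--284, 1963.
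\bibitem{EGJ} S.~Evington, S.~Gir\'on Pacheco, and C.~Jones. Equivariant $\mathcal D$-stability for actions of tensor categories. arXiv:2401.14238.
\bibitem{FS} I.~Farah and G.~Szab\'o. Coronas and strongly self-absorbing C$^*$-algebras. Preprint, 2024.
\bibitem{Ga} J.~Gabe. Classification of $\mathcal O_\infty$-stable C$^*$-algebras. \emph{Mem. Amer. Math. Soc.}, 293(1461), 2024.
\bibitem{GS24} J.~Gabe and G.~Szab\'o. The dynamical Kirchberg--Phillips theorem. \emph{Acta Math.}, 232:1--77, 2024.
\bibitem{GS25} J.~Gabe and G.~Szab\'o. The stable uniqueness theorem for equivariant Kasparov theory. \emph{Amer. J. Math.}, 147:1527--1576, 2025.
\bibitem{GKN} S.~Gir\'on Pacheco, K.~Kitamura, and R.~Neagu. The stable uniqueness theorem for unitary tensor category equivariant KK-theory. arXiv:2410.23935.
\bibitem{QAP} S.~Gir\'on Pacheco, K.~Kitamura, and R.~Neagu. Quasicentral approximation properties for actions of unitary tensor categories. arXiv:2612.07496.
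\bibitem{HM} R.~Hern\'andez Palomares and M.~Mukohara. Properly outer actions of tensor categories on C$^*$-algebras. arXiv:2511.09991.
\bibitem{Hua} S.~Hua. K-stability of $\mathcal Z$-stable C$^*$-algebras. arXiv:2406.11084.
\bibitem{Iz} M.~Izumi. Minimal compact group actions on C$^*$-algebras with simple fixed point algebras. arXiv:2405.03231.
\bibitem{Ji} X.~Jiang. Nonstable K-theory for $\mathcal Z$-stable C$^*$-algebras. arXiv:math/9707228.
\bibitem{Ka} G.~G. Kasparov. Equivariant KK-theory and the Novikov conjecture. \emph{Invent. Math.}, 91:147--201, 1988.
\bibitem{Kir} E.~Kirchberg. Exact C$^*$-algebras, tensor products, and the classification of purely infinite algebras. In \emph{Proceedings of the ICM (Z\"urich, 1994)}, pages 943--954. Birkh\"auser, 1995.
\bibitem{Kis} A.~Kishimoto. Outer automorphisms and reduced crossed products of simple C$^*$-algebras. \emph{Comm. Math. Phys.}, 81:429--435, 1981.
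\bibitem{Lin} H.~Lin. Stable approximate unitary equivalence of homomorphisms. \emph{J. Operator Theory}, 47:343--378, 2002.
\bibitem{NY} S.~Neshveyev and M.~Yamashita. Drinfeld center and representation theory for monoidal categories. \emph{Comm. Math. Phys.}, 345:385--434, 2016.
\bibitem{Ph} N.~C. Phillips. A classification theorem for nuclear purely infinite simple C$^*$-algebras. \emph{Doc. Math.}, 5:49--114, 2000.
\bibitem{RRT} A.~G. Ravnanger, M.~R{\o}rdam, and R.~Toyota. Proper infiniteness does not imply $K_1$-injectivity. arXiv:2612.11305.
\bibitem{Ro} M.~R{\o}rdam. The stable and the real rank of $\mathcal Z$-absorbing C$^*$-algebras. \emph{Internat. J. Math.}, 15:1065--1084, 2004.
\bibitem{Sz} G.~Szab\'o. The uniqueness theorem for Kasparov theory. arXiv:2601.23029.
\end{thebibliography}

\end{document}
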